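# Mutual friction on a vortex line in superfluid ⁴He to all orders in the coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Hamiltonian model in which a rectilinear vortex scatters a drifting gas of elementary excitations through its unscreened $1/r$ flow and a core potential. For a long line of finite or zero mass, we derive a closed equation of motion from the many-body dynamics, with no weak coupling or Markov approximation. We assume that the coupled excitations propagate, that none is bound to the vortex, and that the vortex has no undamped oscillation. At small counterflow its velocity is then proved to approach the Hall–Vinen value, up to an error of order $|v_n-v_s|^{6/5}$. The friction coefficients are independent of the mass, are given exactly by the scattering matrix, and contain the Iordanskii force.

## 1. Introduction

The two fluid model attributes mutual friction in helium II to the scattering of elementary excitations by quantized vortices [1,2]. If vectors in the plane normal to a vortex are written as complex numbers, its position $z$ is assumed to obey

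$$
m_v\ddot z=i\rho_s\kappa\,(\dot z-v_s)-\Gamma\,(\dot z-v_n),\qquad \Gamma=\gamma_0+i\gamma_0' . \tag{1.1}
$$

Here $m_v$ is the mass per unit length and $\kappa$ the circulation. The stationary solution is the Hall–Vinen law

$$
\dot z=v_s+(\alpha'+i\alpha)(v_n-v_s),\qquad \alpha'+i\alpha=\frac{\Gamma}{\Gamma-i\rho_s\kappa}. \tag{1.2}
$$

Both the reactive coefficient, for which Iordanskii found $\gamma_0'=-\kappa\rho_n$ [3], and the mass have long been disputed [4,5]. Stationary scattering theory expresses $\Gamma$ in terms of phase shifts [6,7], but it takes the steady motion of the vortex for granted.

A dynamical derivation was undertaken by Cataldo, Despósito, Hernández and Jezek [8], who coupled the velocity of a massive quantum vortex to a reservoir. In the weak coupling and Markov limits they obtained a drag with a reactive and a dissipative component. Their vortex, however, ends up moving with $v_s$, and they left open both the motion of the normal fluid and the case $m_v=0$. Scattering interactions, memory effects and normal flow were later included at second order in the coupling [9,10]. Thompson and Stamp [11] derived a retarded version of (1.1) for a two dimensional superfluid, by an expansion valid for slow motion and small $\rho_n$. The recent reservoir theory of Krause and Bradley [12] also keeps the interaction to second order. Rigorous results exist for related problems, namely the mean field motion of a tracer particle in a condensate [13] and friction by radiation into a classical field [14]. We know of no derivation of (1.2) from a many-body Hamiltonian with controlled errors.

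The purpose of this work is to give such a derivation, without expanding in the coupling and with the long range flow of the vortex retained. The model is defined in Sec. 2. In Sec. 3 we show that a quantum vortex of length $l$ follows a self-consistent trajectory, with fluctuations of order $l^{-1/2}$. In Sec. 4 we obtain an exact memory equation for this trajectory and prove that its kernel is integrable along every slow path. This allows us, in Sec. 5, to establish (1.2) and to compute $\Gamma$ to all orders. The scope of the results is discussed in Sec. 6.

## 2. The Hamiltonian model

We set $\hbar=k_B=1$ and work in the rest frame of the distant superfluid, where the normal fluid drifts with velocity $\mathbf w=\mathbf v_n-\mathbf v_s$. The vortex has position $\mathbf r$, momentum $\mathbf p$ and mass $M=m_vl$. An excitation has in-plane momentum $\mathbf k$, position $\mathbf x=i\nabla_{\mathbf k}$, a conserved axial momentum $k_z\in2\pi\mathbb Z/l$, and energy $\omega(k,k_z)$. Writing $a^\dagger Xa$ for the second quantized form of a one-body operator $X$, we take

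$$
H=\frac{[\mathbf p-\mathbf A(\mathbf r)]^2}{2M}+\sum_{k_z}a^\dagger(\omega+V_{\mathbf r})\,a,\qquad \mathbf A=-\frac{\rho\kappa l}{2}\,\hat{\mathbf z}\times\mathbf r, \tag{2.1}
$$

$$
V_{\mathbf r}=e^{-i\mathbf k\cdot\mathbf r}Ve^{i\mathbf k\cdot\mathbf r},\qquad V=\chi\,\mathbf k\cdot\mathbf v_0(\mathbf x)\,\chi+V_c . \tag{2.2}
$$

The total mass density $\rho$ appears in $\mathbf A$ because the excitations are treated explicitly. For $m_v=0$, the kinetic term is dropped and $H$ is projected on the lowest Landau level of the vortex.

The first term of $V$ is the Doppler shift in the flow $\mathbf v_0$ generated by a smooth, axially symmetric vorticity of compact support. Thus $\mathbf v_0=\kappa\,\hat{\mathbf z}\times\mathbf x/2\pi|\mathbf x|^2$ outside the core. The form factor $0\le\chi(k,k_z)\le1$ is smooth and has compact support $\mathcal S$. The core potential $V_c$ is hermitian and axially symmetric. Its kernel is smooth in $(\mathbf k,\mathbf k',k_z)$ and vanishes unless both momenta lie in $\mathcal S$.

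At each $k_z$, let $\mathcal H$ be the space of wave functions with momenta in $\mathcal S$, and let $h=\omega+V$. We make two assumptions.

**(i)** Near $\mathcal S$, the energy $\omega$ is smooth and positive, and the group velocity $\nabla_{\mathbf k}\omega$ does not vanish.

**(ii)** No excitation is bound to the vortex: for no $k_z$ does $h$ have an eigenvector in $\mathcal H$.

Neither $\kappa$ nor $V_c$ is assumed small. For instance, Eq. (4.7) below shows that (ii) holds for any $\kappa$ if $V_c=0$ and the core is wide enough.

The model belongs to the class proposed in Ref. [8]. Indeed, the Lee–Low–Pines transformation [15] turns (2.1) into $[\mathbf p-\mathbf A-\lambda\mathbf B]^2/2M+H_B$, where $\lambda\mathbf B$ is the total momentum of the excitations and $H_B=\sum a^\dagger ha$. Any Hamiltonian of this form gives $M\ddot z=i\rho\kappa l\dot z-\lambda\dot B$. A vortex of bounded velocity can therefore drift through the superfluid only if $\langle\mathbf B\rangle$ grows linearly in time. This is why the present choice of $\mathbf B$ can produce mutual friction, while one with bounded mean value cannot.

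Let $n(E)=(e^{E/T}-1)^{-1}$. At $t=0$ the excitations are in equilibrium around a vortex that has been carried by the normal fluid. Their one-body density matrix, and its counterpart without the vortex, are

$$
\nu(0)=n(h_w),\qquad \nu_f=n(\omega-\mathbf w\cdot\mathbf k),\qquad h_w=h-\mathbf w\cdot\mathbf k . \tag{2.3}
$$

Since $V$ is compact, (ii) places the spectrum of $h$ on $\mathcal H$ within $\omega(\mathcal S)$. Hence $\nu(0)$ is bounded for small $w$. The coupled modes carry the momentum density

$$
\mathbf g=\int\!\frac{d^3k}{(2\pi)^3}\,\chi^2\,\mathbf k\,\nu_f=\rho_n\mathbf w+O(w^3),\qquad \rho_n=-\frac12\int\!\frac{d^3k}{(2\pi)^3}\,\chi^2k^2\,n'(\omega). \tag{2.4}
$$

This is Landau's normal density for these modes, and we put $\rho_s=\rho-\rho_n$.

The interaction of the vortex with a uniform current involves a conditionally convergent integral, whose value is part of the definition of the model. We take

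$$
\int d^2x\,[\mathbf v_0(\mathbf x-\mathbf r)-\mathbf v_0(\mathbf x-\mathbf R)]=-\kappa\,\hat{\mathbf z}\times(\mathbf r-\mathbf R). \tag{2.5}
$$

Galilean invariance fixes this value. The same integral, multiplied by $\rho l\,\mathbf v_s$, is the potential energy of the vortex in a uniform superflow, and only (2.5) makes the Magnus force depend on $\dot z-v_s$.

Some conventions will shorten the estimates. Modes outside $\mathcal S$ never interact, so we may replace $\omega$ and $\mathbf k$ by smooth functions of compact support that agree with them near $\mathcal S$. All one-body Hamiltonians, and their repeated commutators with $\mathbf x$, are then bounded. Likewise we take $n$ smooth and of compact support, without changing it on the relevant spectra. With $n(E)=\int d\sigma\,\tilde n(\sigma)e^{-i\sigma E}$, Duhamel's formula gives

$$
n(h_1)-n(h_2)=-i\int d\sigma\,\tilde n(\sigma)\int_0^\sigma d\sigma'\,e^{-i(\sigma-\sigma')h_1}(h_1-h_2)\,e^{-i\sigma'h_2}. \tag{2.6}
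$$

We write $\|\cdot\|_p$ for the Schatten norms, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $\overline{\rm Tr}=\int(dk_z/2\pi)\,{\rm Tr}$. Constants $C$ may depend on the model, but not on $l$, $k_z$ or the path of the vortex. We shall use Hölder's inequality together with the bound [16]

$$
\|\varphi_1(\mathbf k)\varphi_2(\mathbf x)\|_p\le\|\varphi_1\|_{L^p}\|\varphi_2\|_{L^p},\qquad p\ge2 . \tag{2.7}
$$

These show that $\|V\|_3$ is finite. So are $\|\cdot\|_{3/2}$ and $\|\cdot\|_2$ of the force $\mathbf f=i[\mathbf k,V]$ and of its gradient, as one sees by splitting $\nabla\mathbf v_0=O(|\mathbf x|^{-2})$ into two factors in $L^3$.

## 3. The dynamics of a long vortex line

Let $\mathbf R(t)$, with $\mathbf R(0)=0$ and velocity $\mathbf u=\dot{\mathbf R}$, solve

$$
m_v\dot{\mathbf u}=\kappa\,\hat{\mathbf z}\times(\rho\mathbf u-\mathbf g)+\mathbf F,\qquad
\mathbf F=\overline{\rm Tr}\,[(\nu-\nu_f)\,\mathbf f_{\mathbf R}],\qquad
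i\dot\nu=[\omega+V_{\mathbf R},\nu], \tag{3.1}
$$

where $\mathbf f_{\mathbf R}=-\nabla_{\mathbf R}V_{\mathbf R}$. From (2.6) and the equation for $\nu$ we have $\|\nu-\nu_f\|_3\le C(1+t)$. On bounded time intervals, $\mathbf F$ is therefore bounded and depends on the path in a Lipschitz way. Picard iteration gives a unique solution for all $t\ge0$.

We now show that (3.1) describes the quantum dynamics. *Suppose that the initial state is the product of the thermal state (2.3) and a vortex packet with $\langle|\mathbf r|^2+m_v|\mathbf v-\mathbf u(0)|^2\rangle=O(1/l)$, where $\mathbf v=(\mathbf p-\mathbf A)/M$. Then*

$$
\big\langle|\mathbf r-\mathbf R(t)|^2+m_v|\mathbf v-\mathbf u(t)|^2\big\rangle_t\le\frac{C_t}{l}, \tag{3.2}
$$

*with $C_t$ bounded on bounded time intervals.* Gaussian packets satisfy the initial condition, since the commutators among $\mathbf r$ and $\mathbf v$ are of order $1/l$. For $m_v=0$ the velocity terms are absent.

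The proof counts fluctuations, in the manner of Rodnianski and Schlein [17]. We pass to the interaction picture defined by the propagator $W(t)$ of $\omega+V_{\mathbf R(t)}$. The thermal state is represented as the vacuum of two boson fields $c,d$, with $a=[1+\nu(0)]^{1/2}c+\nu(0)^{1/2}d^\dagger$ [18]. Then $a^\dagger Xa={\rm Tr}[\nu(0)X]+Q(X)$, where $Q$ is normal ordered. Using (2.5) for the trace with $\nu_f$, the Hamiltonian becomes

$$
H(t)=\tfrac12M\mathbf v^2+\mathcal U(\mathbf r,t)+Q(X),\qquad X=W^\dagger(V_{\mathbf r}-V_{\mathbf R})W, \tag{3.3}
$$

$$
\mathcal U=\sum_{k_z}{\rm Tr}\,[(\nu-\nu_f)(V_{\mathbf r}-V_{\mathbf R})]+l\kappa\,(\hat{\mathbf z}\times\mathbf g)\cdot(\mathbf r-\mathbf R).
$$

No approximation is involved, since another path in place of $\mathbf R(t)$ would only give another interaction picture.

Let $N$ be the number of $c$ and $d$ quanta plus two. The part of $Q$ that conserves $N$ is bounded by $C\|X\|N$. The remaining terms create or destroy a pair, and their singular value decomposition has the form $\sum_ix_ic_id_i$ plus its adjoint. Schwarz's inequality gives

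$$
\Big|\sum_ix_i\langle c_i^\dagger\Psi',d_i\Psi\rangle\Big|^2\le\Big(\sum_ix_i^2\|c_i^\dagger\Psi'\|^2\Big)\Big(\sum_i\|d_i\Psi\|^2\Big).
$$

On each eigenspace of $N$, and at fixed $\mathbf r$, every part of $Q$ is thus bounded by

$$
C\big(\|X\|_2N^{1/2}+\|X\|N\big). \tag{3.4}
$$

Here the norms include the sum over the $O(l)$ values of $k_z$. Put $\delta\mathbf r=\mathbf r-\mathbf R$ and $\delta\mathbf v=\mathbf v-\mathbf u$. The Fourier transform of $\mathbf v_0$ is $O(1/q)$ at small $q$ and decays rapidly, so that

$$
\|X\|_2^2\le Cl\min(|\delta\mathbf r|^2,|\delta\mathbf r|),\qquad \|\nabla X\|_2^2\le Cl,\qquad \|X\|+\|\nabla X\|\le C .
$$

Consider the quantity

$$
\mathcal E=\big\langle l|\delta\mathbf r|^2+lm_v|\delta\mathbf v|^2+N+N^2/l\big\rangle ,
$$

which is initially of order one. Only the pair terms change $N$. By (3.4) and Young's inequality,

$$
\frac{d\langle N\rangle}{dt}\le C\big\langle l^{1/2}|\delta\mathbf r|N^{1/2}+N\big\rangle\le C\mathcal E,
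$$

$$
\frac{d\langle N^2/l\rangle}{dt}\le C\big\langle(l|\delta\mathbf r|^2)^{1/4}(N^2/l)^{3/4}+N^2/l\big\rangle\le C\mathcal E .
$$

The Heisenberg equations for the vortex are $\delta\dot{\mathbf r}=\delta\mathbf v$ and $M\delta\dot{\mathbf v}=\rho\kappa l\,\hat{\mathbf z}\times\delta\mathbf v+\delta\mathbf F$, with

$$
\delta\mathbf F=\nabla\mathcal U(\mathbf R,t)-\nabla\mathcal U(\mathbf r,t)-Q(\nabla X)+O(1).
$$

The last term is the difference between the sum and the integral over $k_z$ of a Lipschitz function. Since $|\nabla\nabla\mathcal U|\le Cl(1+t)$, Eq. (3.4) gives $\|\delta\mathbf F\,\Psi\|\le C_t(l\mathcal E)^{1/2}$. The Magnus term does not change $\langle|\delta\mathbf v|^2\rangle$. It follows that $\dot{\mathcal E}\le C_t\mathcal E$, and Gronwall's inequality proves (3.2).

For $m_v=0$ we use the guiding center $\mathbf r_g=\mathbf r+\hat{\mathbf z}\times(\mathbf p-\mathbf A)/\rho\kappa l$. It commutes with the Landau projection, and $\dot{\mathbf r}_g-\mathbf u$ is the projection of $\hat{\mathbf z}\times\delta\mathbf F/\rho\kappa l$. In the lowest level, $\langle|\delta\mathbf r|^2\rangle=\langle|\mathbf r_g-\mathbf R|^2\rangle+1/\rho|\kappa|l$. The same estimates then apply.

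To justify these manipulations, one first restricts $Q$ to $N\le N_0$, which leaves the constants unchanged. At fixed $l$, the omitted part of $Q$ has matrix elements $O(1/N_0)$ between states of bounded $\mathcal E$. The truncated solutions therefore converge as $N_0\to\infty$. Their limit defines the evolution and inherits (3.2).

## 4. The memory of the reservoir

In the frame of the vortex, the excitations evolve with the propagator $U(t,s)$ of

$$
h-\mathbf u(t)\cdot\mathbf k=h_w-[\mathbf u(t)-\mathbf w]\cdot\mathbf k .
$$

Since $\nu(0)$ commutes with $h_w$, the density matrix in this frame is exactly

$$
\nu(0)+\int_0^tds\,U(t,s)\,[\mathbf u(s)-\mathbf w]\cdot\mathbf b\;U(t,s)^\dagger,\qquad \mathbf b=i[\mathbf k,n(h_w)]. \tag{4.1}
$$

The first term does not contribute to $\mathbf F$. To see this, cut $\mathbf v_0$ off smoothly at a large distance, so that $V$ is of trace class. Then ${\rm Tr}(\nu_f\mathbf f)=0$. Moreover, if $\Phi'=n$, the trace of $\Phi(\omega-\mathbf w\cdot\mathbf k+V_{\mathbf R})-\Phi(\omega-\mathbf w\cdot\mathbf k)$ is independent of $\mathbf R$, and differentiation gives ${\rm Tr}[\nu(0)\mathbf f]=0$. When the cutoff is removed, $V$ converges in $\|\cdot\|_3$ and $\mathbf f$ in $\|\cdot\|_{3/2}$. By (2.6), the identity ${\rm Tr}[(\nu(0)-\nu_f)\mathbf f]=0$ survives. We conclude that

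$$
\mathbf F(t)=-\int_0^tds\,\mathcal K(t,s)\,[\mathbf u(s)-\mathbf w],\qquad
\mathcal K(t,s)=-\overline{\rm Tr}\,[\mathbf f\otimes U(t,s)\,\mathbf b\,U(t,s)^\dagger]. \tag{4.2}
$$

This drag involves the velocity relative to the normal fluid. The kernel depends on the path, and we call $K(\tau)$, with $\tau=t-s$, its value for $\mathbf u=\mathbf w=0$.

The central estimate is the following. *Under (i) and (ii), if $\varepsilon=|\mathbf w|+\sup_{[s,t]}|\mathbf u|$ is small enough, then*

$$
|\mathcal K(t,s)|\le C\langle\tau\rangle^{-3/2},\qquad|\mathcal K(t,s)-K(\tau)|\le C\varepsilon\langle\tau\rangle . \tag{4.3}
$$

The second bound is immediate. We have $\|U(t,s)-e^{-ih\tau}\|\le C\varepsilon\tau$, the norms $\|\mathbf f\|_2$ and $\|\mathbf b\|_2$ are finite, and by (2.6) $\mathbf b$ is Lipschitz in $\mathbf w$ in the latter norm. The first bound requires three steps.

*The far flow.* Let $V_L$ be the Doppler term of (2.2) with $\mathbf v_0(\mathbf x)$ replaced by $L^{-1}\mathbf v_0(\mathbf x/L)$. The two flows agree far away, so $V-V_L$ has a smooth kernel supported in $\mathcal S\times\mathcal S$. Let $U'$ be the propagator of $H'=\omega-\mathbf u\cdot\mathbf k+V_L$.

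Choose smooth, axially symmetric cutoffs $\chi_1,\chi_2$ with values in $[0,1]$. We require $\chi_1=1$ on $\mathcal S$, $\chi_2=1$ near the support of $\chi_1$, and (i) to hold on the support of $\chi_2$. Note that $\chi_1$ commutes with $U'$. Define

$$
\mathcal A=\tfrac12(\mathbf e\cdot\mathbf x+\mathbf x\cdot\mathbf e),\qquad \mathbf e=\chi_2\,\nabla\omega/|\nabla\omega|^2 .
$$

The kernel of $V_L$ is a smooth factor times $(\hat{\mathbf z}\times\mathbf q/q^2)\,\varphi_0(L\mathbf q)$, where $\mathbf q=\mathbf k-\mathbf k'$ and $\varphi_0$ is a Schwartz function. Commutation with $\mathcal A$ acts on the singular factor as $[\mathbf e(\mathbf k)-\mathbf e(\mathbf k')]\cdot\nabla_{\mathbf q}$. It therefore preserves the bound $Cq^{-1}(1+Lq)^{-3}$ on the kernel. By Schur's test, each repeated commutator of $V_L$ with $\mathcal A$ has norm $O(1/L)$. Also $i[\omega-\mathbf u\cdot\mathbf k,\mathcal A]=\chi_2-\mathbf u\cdot\mathbf e$. Fixing $L$ large and taking $\varepsilon$ small, we obtain

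$$
B_1\equiv i[H',\mathcal A]\ge\tfrac14-\tfrac12(1-\chi_2). \tag{4.4}
$$

We now adapt the minimal velocity argument of Hunziker, Sigal and Soffer [19]. Let $Y(r_0)=\chi_1\langle\mathbf x/r_0\rangle^{-32}$, with $1\le r_0\le\tau$, and put $\delta=(r_0/\tau)^{32}$. The operator $\mathcal A^{32}\chi_1$ is a polynomial of degree 32 in $\mathbf x$ with bounded coefficients, so

$$
\|\mathbb 1(|\mathcal A|\ge\tau/32)\,Y(r_0)\|\le C\delta . \tag{4.5}
$$

For a normalized $\psi$ and $s\le t'\le t$, set

$$
\psi_{t'}=U'(t',s)Y(r_0)\psi,\qquad \Xi=\frac{\mathcal A-(t'-s)/8}{\tau}+\frac1{16}.
$$

Take real functions $\eta,\eta_1\in C_c^\infty(-1/32,1/32)$, with $\eta\not\equiv0$ and $\eta_1=1$ near the support of $\eta$. Let $\phi(y)=\int_y^\infty\eta^2$. The Taylor expansion of commutators with functions of $\Xi$, in powers of $1/\tau$, gives

$$
i[H',\phi(\Xi)]=-\tau^{-1}\eta(\Xi)B_1\eta(\Xi)+\tau^{-2}\eta_1(\Xi)B_2\,\eta_1(\Xi)+O(\tau^{-65}),
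$$

with $B_2$ uniformly bounded. The same expansion gives $(1-\chi_2)\eta(\Xi)\chi_1=O(\tau^{-65})$, because the commutators of $\chi_1$ with $\mathcal A$ vanish off the support of $\chi_1$. Since $\partial_{t'}\phi(\Xi)=\eta(\Xi)^2/8\tau$, Eq. (4.4) yields

$$
\frac{d\langle\phi(\Xi)\rangle}{dt'}\le-\frac{\|\eta(\Xi)\psi_{t'}\|^2}{8\tau}+\frac{C\|\eta_1(\Xi)\psi_{t'}\|^2}{\tau^2}+\frac C{\tau^{65}} .
$$

At $t'=s$, the operator $\phi(\Xi)$ vanishes unless $\mathcal A<-\tau/32$, so its mean value is $O(\delta^2)$ by (4.5). With $I(\eta)=\tau^{-1}\int_s^t\|\eta(\Xi)\psi_{t'}\|^2dt'$, we find

$$
\langle\phi(\Xi)\rangle_t+\tfrac18I(\eta)\le C\delta^2+C\tau^{-1}I(\eta_1). \tag{4.6}
$$

This inequality applies equally to $\eta_1$. Iterating it 64 times with nested supports, and using $I\le C$, gives $\langle\phi(\Xi)\rangle_t\le C\delta^2$. At $t'=t$, $\phi(\Xi)$ is a positive constant on $\mathcal A<\tau/32$. That part of $\psi_t$ is thus $O(\delta)$, and (4.5) controls the action of $Y(r_0)^\dagger$ on the rest. Hence, for all $r_0\ge1$ and $\tau\ge0$,

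$$
\|Y(r_0)^\dagger U'(t,s)Y(r_0)\|\le C(1+\tau/r_0)^{-32}. \tag{4.7}
$$

*The core.* Put $Y=Y(1)$ and write $V-V_L=Y\tilde VY^\dagger$, where $\tilde V=\langle\mathbf x\rangle^{32}(V-V_L)\langle\mathbf x\rangle^{32}$ is compact. The kernels $G=Y^\dagger UY$ and $G'=Y^\dagger U'Y$ obey

$$
G(t,s)=G'(t,s)-i\int_s^tdt'\,G'(t,t')\,\tilde V\,G(t',s). \tag{4.8}
$$

We solve this equation in the norm $\sup\langle\tau\rangle^{30}\|G(t,s)\|$, for which the composition of kernels is a bounded operation.

Consider first $\mathbf u=0$, and let $h'=\omega+V_L$. Then (4.8) is a convolution equation with kernel $\Lambda(\tau)=iY^\dagger e^{-ih'\tau}Y\tilde V$. Both $\Lambda$ and $\dot\Lambda$ are $O(\langle\tau\rangle^{-32})$, since $h'Y$ equals $Y$ times a bounded operator. The Laplace transform

$$
\hat\Lambda(\zeta)=Y^\dagger(h'-i\zeta)^{-1}Y\tilde V
$$

is compact. It and its first 30 derivatives are $O(1/\langle\zeta\rangle)$ for ${\rm Re}\,\zeta\ge0$.

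We claim that $1+\hat\Lambda$ is invertible there. Otherwise, the Fredholm alternative gives $\varphi\ne0$ with $\varphi=-Y^\dagger(h'-E)^{-1}\xi$, where $\xi=Y\tilde V\varphi\in\mathcal H$ and $E=i\zeta$. If ${\rm Im}\,E>0$, the vector $(h'-E)^{-1}\xi$ is an eigenvector of $h$ with a nonreal eigenvalue, which is impossible. If $E$ is real, we follow Agmon [20]. The number

$$
\langle\xi,(h'-E-i0)^{-1}\xi\rangle=-\langle\varphi,\tilde V\varphi\rangle
$$

is real, so the spectral density of $\xi$ for $h'$ vanishes at $E$. That density is nonnegative and, by (4.7), twice continuously differentiable. It therefore vanishes quadratically. Then $(h'-E)^{-1}\xi$ is square integrable and is an eigenvector of $h$ in $\mathcal H$, contrary to (ii).

By continuity and compactness, the inverse is bounded uniformly in $\zeta$ and $k_z$. Write it as $1-\hat\Lambda+\hat\Lambda^2(1+\hat\Lambda)^{-1}$. The last term is analytic in the right half plane, and it is integrable along the imaginary axis together with its first 30 derivatives. Its inverse transform is thus causal and $O(\langle\tau\rangle^{-30})$. This solves (4.8) in the required norm for $\mathbf u=0$.

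For a moving vortex, $G'$ differs from its static value by at most $C\min(\varepsilon\tau,\langle\tau\rangle^{-32})$. This difference tends to zero in our norm as $\varepsilon\to0$. A Neumann series then gives $\|G(t,s)\|\le C\langle\tau\rangle^{-30}$ for small $\varepsilon$. In particular, $h$ has purely absolutely continuous spectrum on $\mathcal H$.

Finally, Duhamel's formula applied twice expresses $U$ through $U'$ and $G$, with at most two time integrations. In each term, one of the propagators spans a time of at least $\tau/3$. Since $Y$ equals $Y(r_0)$ times a contraction, we obtain

$$
\|Y(r_0)^\dagger U(t,s)Y(r_0)\|\le C\langle\tau\rangle^2(1+\tau/r_0)^{-30}. \tag{4.9}
$$

*The trace.* Let $\mathcal D(X)$ denote the right hand side of (2.6) with $h_1=h_2=h_w$ and with $X$ in place of $h_1-h_2$. Then $[X,n(h_w)]=\mathcal D([X,h_w])$, so that $\mathbf b=\mathcal D(\mathbf f)$. The operator $\langle\mathbf x\rangle\mathbf f\langle\mathbf x\rangle$ is bounded. So is $\langle\mathbf x\rangle\mathbf b\langle\mathbf x\rangle$, because $\|\langle\mathbf x\rangle e^{-i\sigma h_w}\langle\mathbf x\rangle^{-1}\|\le C\langle\sigma\rangle$.

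With $Z=\chi_1\langle\mathbf x\rangle^{-1}$, we may thus write $\mathbf f=Z\tilde{\mathbf f}Z^\dagger$ and $\mathbf b=Z\tilde{\mathbf b}Z^\dagger$, where $\tilde{\mathbf f}$ and $\tilde{\mathbf b}$ are bounded. The trace in (4.2) is that of $\tilde{\mathbf f}\otimes(Z^\dagger UZ)\tilde{\mathbf b}(Z^\dagger UZ)^\dagger$, whose trace norm is at most $C\|Z^\dagger UZ\|_2^2$.

For $\tau\ge1$, split $Z=Z_<+Z_>$ according to whether $|\mathbf x|$ is smaller or larger than $r_0=\tau^{5/6}$. By (2.7), $\|Z_>\|_{20}\le Cr_0^{-9/10}=C\tau^{-3/4}$, while $\|Z\|_{20/9}$ and $\|Z\|_3$ are finite. The terms of $Z^\dagger UZ$ that contain $Z_>$ are therefore $O(\tau^{-3/4})$ in $\|\cdot\|_2$.

The remaining term $O_<=Z_<^\dagger UZ_<$ has $\|O_<\|_{3/2}\le C$, and $\|O_<\|\le C\tau^{-3}$ by (4.9). Hence $\|O_<\|_2\le\|O_<\|^{1/4}\|O_<\|_{3/2}^{3/4}\le C\tau^{-3/4}$. For $\tau\le1$ the bound on $\|Z^\dagger UZ\|_2$ follows from $\|Z\|_4<\infty$. This completes the proof of (4.3).

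## 5. The equations of irreversible motion

We now return to complex notation, and write $f_\pm=f_x\pm if_y$, with the same convention for $\mathbf b$ and $\mathbf k$. By axial symmetry, $K$ acts as a complex number. In terms of the spectral projections $P(E)$ of $h$,

$$
\begin{aligned}
K(\tau)&=-\tfrac12\overline{\rm Tr}\,[f_+e^{-ih\tau}b_-e^{ih\tau}]\\
&=\tfrac12\iint\overline{\rm Tr}\,[f_+\,dP(E)\,f_-\,dP(E')]\;\frac{n(E')-n(E)}{E-E'}\;e^{-i(E-E')\tau},
\end{aligned} \tag{5.1}
$$

where $b_-$ is taken at $w=0$. Equations (3.1) and (4.2) become

$$
m_v\dot u=i\rho_s\kappa\,u+i\kappa\rho_n(u-w)-\int_0^tds\,K(t-s)\,[u(s)-w]+e(t). \tag{5.2}
$$

If $\varepsilon=|w|+\sup_{[0,t]}|u|$ is small, (2.4) and (4.3) bound the remainder by

$$
|e(t)|\le C|w|^3+C\varepsilon\int_0^\infty d\tau\,\min\big(\varepsilon\langle\tau\rangle,\langle\tau\rangle^{-3/2}\big)\le C\varepsilon^{6/5}. \tag{5.3}
$$

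Equation (5.2) is the retarded form of (1.1), with

$$
\Gamma=\int_0^\infty K(\tau)\,d\tau-i\kappa\rho_n . \tag{5.4}
$$

Its linear part has the characteristic function $\Delta(\zeta)=m_v\zeta-i\rho\kappa+\hat K(\zeta)$. The weight in (5.1) is nonnegative, so $\Delta$ has no zero with ${\rm Re}\,\zeta>0$, whatever the coupling. Our last assumption concerns the boundary of this half plane.

**(iii)** The vortex has no undamped oscillation: $\Delta(iy)\ne0$ for all real $y$.

A zero would require both ${\rm Re}\,\hat K(iy)=0$ and $|m_vy-\rho\kappa|\le\int|K|\,d\tau$. Thus (iii) holds whenever the reservoir absorbs energy throughout this window around the cyclotron frequency. It holds for all sufficiently large $m_v$ if $\gamma_0>0$. It also holds for $m_v=0$ at sufficiently low temperature, for any $V$ satisfying (ii), since $\tilde{\mathbf b}$ and hence $\int|K|\,d\tau$ tend to zero with $T$.

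We can now state the main result. *Assume (i)–(iii) and $m_v\ge0$. If $|w|$ and $|u(0)|$ are small enough, the solution of (3.1) differs from that of (5.2) with $e=0$ by at most $C(|w|+|u(0)|)^{6/5}$ at all times. Moreover, the velocity $\dot z=v_s+u$ satisfies*

$$
\limsup_{t\to\infty}\big|\dot z(t)-v_s-(\alpha'+i\alpha)(v_n-v_s)\big|\le C\,|v_n-v_s|^{6/5}, \tag{5.5}
$$

*where $\alpha,\alpha'$ are given by (1.2) and (5.4). They do not depend on $m_v$.* For $m_v=0$, the initial velocity is fixed by (3.1) and is of order $w$.

Indeed, $K$ is integrable and $\Delta$ has no zero for ${\rm Re}\,\zeta\ge0$. The Paley–Wiener theorem for Volterra equations [21] then states that $1/\Delta$ is the Laplace transform of a finite measure $\mathcal G$ on $[0,\infty)$. For $m_v>0$, $\mathcal G$ is a bounded integrable function that tends to zero. Therefore

$$
u(t)=m_v\mathcal G(t)u(0)+\int_0^tds\,\mathcal G(t-s)\Big[\Big(\int_0^sK\,d\tau-i\kappa\rho_n\Big)w+e(s)\Big], \tag{5.6}
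$$

where the first term is absent for $m_v=0$.

By (5.3), we have $\varepsilon\le C(|w|+|u(0)|)+C\varepsilon^{6/5}$ for as long as $\varepsilon$ remains small. Since $\varepsilon$ is continuous in $t$, it stays below $2C(|w|+|u(0)|)$ for all times. This proves the first assertion.

As $t\to\infty$, the terms of (5.6) without $e$ converge to

$$
\frac{\Gamma w}{\Delta(0)}=\frac{\Gamma\,w}{\Gamma-i\rho_s\kappa}=(\alpha'+i\alpha)\,w .
$$

The times $s<t/2$ contribute a vanishing amount to $e(t)$, by the first bound in (4.3). Consequently $\limsup|e|\le C\varepsilon_\infty^{6/5}$, where $\varepsilon_\infty=|w|+\limsup|u|$. Equation (5.6) gives $\varepsilon_\infty\le C|w|+C\varepsilon_\infty^{6/5}$, whence $\varepsilon_\infty\le2C|w|$, and (5.5) follows.

It remains to evaluate $\Gamma$. At given $E$ and $k_z$, let $\Pi$ be the diagonal matrix of the momenta $k$ in $\mathcal S$ that solve $\omega=E$. These label the phonon and roton branches. Let $S_j(E)$ be the scattering matrix between these branches at angular momentum $j$. *Under (i) and (ii), and to all orders in $V$,*

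$$
\Gamma=\frac1{4\pi}\sum_{j=-\infty}^\infty\int\frac{dk_z}{2\pi}\int dE\,[-n'(E)]\;{\rm tr}\big[\Pi^2-S_{j+1}^\dagger\Pi S_j\Pi\big]. \tag{5.7}
$$

To prove this, fix $k_z$ and $w=0$. In the sector $j$, the Doppler shift is $\kappa j\,\theta(r)/2\pi r^2$, where $\theta$ is the fraction of the circulation enclosed at radius $r$. For $j\ne0$, the diagonal of its kernel in $k$ is

$$
\chi^2k\,\frac{\kappa j}{2\pi}\int_0^\infty\frac{dr}r\,\theta(r)J_j^2(kr)\;\longrightarrow\;\pm\frac{\kappa\chi^2k}{4\pi}\qquad(j\to\pm\infty), \tag{5.8}
$$

because $\int_0^\infty J_j^2(r)\,dr/r=1/2|j|$. The same integral, with $|\theta|$ in place of $\theta$, shows that the restrictions $V_j$ have uniformly bounded trace norms. As $|j|\to\infty$, the core potential contributes nothing to these traces, and $\|V_j\|\to0$ because $V$ is compact.

By the Kato–Rosenblum theorem [22], a trace class perturbation has complete wave operators. Since the spectrum is absolutely continuous, they are unitary in each sector. Hence $e^{iht}k_\pm e^{-iht}$ has strong limits $k_\pm^{\rm in}$ and $k_\pm^{\rm out}$ as $t\to-\infty$ and $t\to+\infty$. In the incoming energy representation, $k_+^{\rm in}=\Pi$ and $k_+^{\rm out}=S_{j+1}^\dagger\Pi S_j$.

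Let $K_j$ be the part of (5.1), at this $k_z$, in which $f_+$ maps the sector $j$ into $j+1$. The operator $Z$ is axially symmetric, so the trace norm estimate of Sec. 4 bounds $\sum_j|K_j(\tau)|$ by $C\langle\tau\rangle^{-3/2}$. We may therefore integrate term by term. From $b_-=i[\mathcal D(k_-),h]$ we get

$$
e^{-ih\tau}b_-e^{ih\tau}=\frac d{d\tau}\,\mathcal D\big(e^{-ih\tau}k_-e^{ih\tau}\big).
$$

The operator being differentiated tends strongly to $n'(h)k_-^{\rm in}$, and $f_+$ is of trace class in each sector. It follows that

$$
\int_0^\infty K_j\,d\tau=-\tfrac12{\rm Tr}_{j+1}[f_+n'(h)k_-^{\rm in}]+\tfrac12{\rm Tr}_{j+1}[f_+\mathcal D(k_-)]. \tag{5.9}
$$

The first term involves only the energy diagonal $f_+(E,E)$. Plancherel's theorem, applied to each rank one component of $f_+$, identifies $2\pi f_+(E,E)$ with the fiber of

$$
\int_{-\infty}^\infty dt\,e^{iht}f_+e^{-iht}=k_+^{\rm in}-k_+^{\rm out}.
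$$

This term is therefore the summand of (5.7).

In the second term we move $\mathcal D$ onto $f_+$, and use $\mathcal D(f_+)=i[k_+,n(h)-n(\omega)]$. The result is

$$
\tfrac i2(\sigma_j-\sigma_{j+1}),\qquad \sigma_j={\rm Tr}_j\big\{k^2[n(h)-n(\omega)]\big\},
$$

so the sum over $j$ telescopes. Applying (2.6) twice gives

$$
\sigma_j={\rm Tr}_j[k^2n'(\omega)V]+O(\|V_j\|_1\|V_j\|),
$$

and the error vanishes as $|j|\to\infty$. From (5.8) and (2.4), dominated convergence yields

$$
\lim_{j\to\pm\infty}\int\frac{dk_z}{2\pi}\,\sigma_j=\mp\kappa\rho_n .
$$

The telescoping terms thus add up to exactly $i\kappa\rho_n$. They cancel the last term of (5.4), and (5.7) is proved.

The real part of the trace in (5.7) is $\frac12\|\Pi S_j-S_{j+1}\Pi\|_2^2$, so $\gamma_0\ge0$. For a single branch, $S_j=e^{2i\delta_j}$ and the trace equals $k^2[1-e^{2i(\delta_j-\delta_{j+1})}]$. We then recover the transport and transverse cross sections of stationary scattering theory [6,7], now as the coefficients that govern the long time motion.

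Equation (5.4) also shows how far Iordanskii's value holds. The kernel $K$ begins at second order in $V$, and its second order term is real, by the symmetry $\mathbf k\leftrightarrow\mathbf k'$ of (5.1) between plane waves. Thus $\gamma_0'=-\kappa\rho_n$ in that approximation, and the full correction is ${\rm Im}\int_0^\infty K\,d\tau$.

## 6. Discussion and summary

Equations (3.2), (5.5) and (5.7) lead from a many-body Hamiltonian to the Hall–Vinen law, with the limit $l\to\infty$ taken before $t\to\infty$. They remove the weak coupling and Markov approximations of Ref. [8] and supply the two ingredients left open there, namely the normal flow and the massless vortex. The drag coefficients of Ref. [8] are given by the response of the reservoir at the cyclotron frequency. Here the mass enters the transient through $\Delta(\zeta)$, whereas the final velocity involves only zero frequency.

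The calculation also relates two descriptions of the transverse force. In one of them, the vortex responds to the total current $\rho_s\mathbf v_s+\rho_n\mathbf v_n$ and feels a retarded drag of at least second order in the coupling [11]. In the other, it feels the superfluid Magnus force together with a scattering force that includes Iordanskii's term [7]. The boundary term in the sum over angular momenta, reminiscent of the one found by Thouless, Ao and Niu [4], makes these descriptions agree at all orders in the present model.

The assumptions limit what can be said about real helium. The form factor excludes neighborhoods of the points where the group velocity vanishes, among them the roton minimum, and our constants are not uniform as these neighborhoods shrink. Excitations trapped by the vortex are excluded by (ii). Assumption (iii) fails for a mass that is positive but so small that the cyclotron frequency lies far above the band of coupled excitations. In that case (3.2), (4.3) and (5.7) remain valid, but we have proved only that (1.2) is the Abel mean of the linearized motion, as follows from the Laplace transform of (5.2) when $\Delta(0)\ne0$.

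Finally, the line is rigid and the excitations do not collide with each other. The velocity $v_n$ is therefore that of the incoming gas, and our results do not decide the force on scales beyond the mean free path [23]. Extending the estimate (4.3) to the roton minimum and to trapped excitations is the natural next step.

## References

[1] H. E. Hall and W. F. Vinen, Proc. R. Soc. London A **238**, 204 and 215 (1956).

[2] R. J. Donnelly, *Quantized Vortices in Helium II* (Cambridge University Press, 1991).

[3] S. V. Iordanskii, Sov. Phys. JETP **22**, 160 (1966).

[4] D. J. Thouless, P. Ao and Q. Niu, Phys. Rev. Lett. **76**, 3758 (1996); C. Wexler, *ibid.* **79**, 1321 (1997).

[5] D. J. Thouless and J. R. Anglin, Phys. Rev. Lett. **99**, 105301 (2007).

[6] R. M. Cleary, Phys. Rev. **175**, 587 (1968).

[7] E. B. Sonin, Phys. Rev. B **55**, 485 (1997); arXiv:1301.4554.

[8] H. M. Cataldo, M. A. Despósito, E. S. Hernández and D. M. Jezek, arXiv:cond-mat/9609129.

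[9] H. M. Cataldo and D. M. Jezek, arXiv:cond-mat/0107350; arXiv:cond-mat/0311179.

[10] H. M. Cataldo, arXiv:cond-mat/0604109.

[11] L. Thompson and P. C. E. Stamp, Phys. Rev. Lett. **108**, 184501 (2012).

[12] N. A. Krause and A. S. Bradley, arXiv:2612.32175.

[13] D.-A. Deckert, J. Fröhlich, P. Pickl and A. Pizzo, arXiv:1210.0253; T. Chen and A. Soffer, arXiv:1801.06850.

[14] L. Bruneau and S. De Bièvre, Commun. Math. Phys. **229**, 511 (2002); J. Fröhlich, Z. Gang and A. Soffer, arXiv:1011.1283.

[15] T. D. Lee, F. E. Low and D. Pines, Phys. Rev. **90**, 297 (1953).

[16] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (American Mathematical Society, 2005), Chap. 4.

[17] I. Rodnianski and B. Schlein, Commun. Math. Phys. **291**, 31 (2009).

[18] H. Araki and E. J. Woods, J. Math. Phys. **4**, 637 (1963).

[19] W. Hunziker, I. M. Sigal and A. Soffer, Commun. Partial Differ. Equ. **24**, 2279 (1999).

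[20] S. Agmon, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) **2**, 151 (1975).

[21] G. Gripenberg, S.-O. Londen and O. Staffans, *Volterra Integral and Functional Equations* (Cambridge University Press, 1990), Chaps. 2 and 3.

[22] M. Reed and B. Simon, *Methods of Modern Mathematical Physics*, Vol. III (Academic Press, 1979), Sec. XI.3.

[23] D. J. Thouless, M. R. Geller, W. F. Vinen, J.-Y. Fortin and S. W. Rhee, Phys. Rev. B **63**, 224504 (2001).
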